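\documentclass[a4paper,reqno,oneside]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\zb}{\bar{z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sub}{\subseteq}
\newcommand{\Span}[1]{\operatorname{span}\{#1\}}
\DeclareMathOperator{\im}{im}

\title{On conformal Gauss maps in the large}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53A31 (primary), 53C43 (secondary)}

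\begin{document}
\begin{abstract}
  We give necessary and sufficient conditions for a smooth map from a
  Riemann surface to the space of oriented $2$-spheres in $S^n$ to be
  the conformal Gauss map of a conformal immersion, or a branched
  conformal immersion, of the whole surface.  If the derivative of the
  map has no zero of infinite order, the conditions are pointwise and
  also give the order of each branch point.  In general, no local
  criterion exists and the answer is a linear problem, which is
  finite-dimensional when the surface is compact.  This removes the
  genericity restrictions from a theorem of Burstall and the
  harmonicity hypothesis from one of Dorfmeister--Wang.
\end{abstract}
\maketitle

\section*{Introduction}

At each of its points, a surface $f$ in $S^n$ is touched by exactly
one $2$-sphere that shares its mean curvature vector.  These spheres
make up the \emph{central sphere congruence} \cite{Bla29} or
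\emph{conformal Gauss map} \cite{Bry84} of $f$.  This is a map $V$ to
the Grassmannian of $(3,1)$-planes in $\R^{n+1,1}$ and it is harmonic
exactly when $f$ is Willmore \cite{Bry84,Eji88}.  To construct
surfaces by way of $V$, one has to solve the inverse problem: decide
which maps arise and recover $f$ from them.

For harmonic maps, this was done by Dorfmeister--Wang \cite{DW21}.
They show that a non-constant harmonic $V$ which is \emph{strongly
  conformal} either contains a constant null vector or, suitably
oriented, is the conformal Gauss map of a globally defined map that is
a Willmore immersion on a dense open set.  Burstall
\cite[Theorem~2.3]{Bur19} dropped harmonicity (for $n=3$ and immersed
$V$, see also Hulett \cite{Hul15}).  He found that a certain family
$U$ of subspaces of $V$, built from the derivative and tension field
of $V$, must be isotropic, and he proved a converse with three
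restrictions.  First, there is a non-degeneracy hypothesis which
conformal Gauss maps need not satisfy.  Second, $f$ is only obtained
on the open set where $\dim U$ is locally constant.  Third, the
conclusion only holds where $f$ immerses, and that set, which may be
empty, is left undetermined.  The description is therefore a local one
(see also \cite[\S3]{DW24}).

In this note we remove all three restrictions.  Call a point
\emph{flat} if the derivative of $V$ vanishes there to infinite order.
When there are no flat points, for instance when $V$ is real-analytic
and non-constant, we prove that an oriented version of the isotropy of
$U$ is all that is needed: unless $V$ belongs to an explicit
exceptional family, it is then the conformal Gauss map of a unique
branched conformal immersion of the whole surface.  The branch order
at each point is read off from a finite jet of $V$, so we also obtain
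an exact criterion for immersions (Theorem~\ref{th:main}).  This is
sharp: the conclusion can fail with a single flat point.  For
arbitrary smooth $V$, no local criterion can exist and we characterise
conformal Gauss maps instead by a linear system, which on a compact
surface is a problem in finite-dimensional linear algebra
(Theorem~\ref{th:linear}).  As an application, conformal immersions of
a compact surface converge to an immersion whenever their conformal
Gauss maps converge smoothly to a non-exceptional limit
(Corollary~\ref{th:limits}).

Like Burstall, we look for a holomorphic bundle of isotropic
$2$-planes in $V$ rather than for $f$ itself.  We use the two-spinor
description of such planes, familiar from twistor theory, to turn this
bundle locally into a meromorphic function.  The main point is then to
continue that function across the zero set of the derivative of $V$,
which need not be discrete.

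\section{Sphere congruences and the conformal Gauss map}
\label{sec:gauss}

Throughout, $\Sigma$ is a connected Riemann surface, $z$ is a local
holomorphic coordinate, $n\geq3$ and smooth means $C^\infty$.  Our
notation is mostly that of \cite{Bur19}.  Thus $S^n$ is the space of
null lines in $\R^{n+1,1}$ and a map $f:\Sigma\to S^n$ is a null line
subbundle of $\Sigma\times\R^{n+1,1}$.  Real bundles are complexified
without comment and the inner product $(\,,\,)$ is extended
bilinearly.

A \emph{sphere congruence} is a smooth subbundle $V$ of
$\Sigma\times\R^{n+1,1}$ with fibres of signature $(3,1)$.  Write
$\dd=\cD+\cN$, where $\cD$ and $\cN$ are the diagonal and off-diagonal
parts of the trivial connection with respect to $V\oplus V^\perp$.
Then $\cD$ is a metric connection and $\cN$, the derivative of $V$, is
real and skew.  In particular, $\cN$, $\cN_z|_V$ and
$\cN_z|_{V^\perp}$ all vanish to the same order at any point.  The
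point is \emph{flat} if this order is infinite.  Since $\dd^2=0$,
\begin{equation}\label{eq:structure}
  [\cD_z,\cD_{\zb}]+[\cN_z,\cN_{\zb}]=0,\qquad
  \cD_{\zb}\cN_z=\cD_z\cN_{\zb}=:\tau.
\end{equation}
Here $\tau$ is real and, up to a non-zero factor, is the tension field
of $V$.  Following \cite{Bur19}, we set
\[
  U=\cN_zV^\perp+\tau V^\perp\sub V.
\]
As $\cD_{\zb}(\cN_z\nu)=\tau\nu+\cN_z\cD_{\zb}\nu$, the fibres of $U$,
whose dimension may vary, are spanned by the values of
\begin{equation}\label{eq:U}
  \cN_z\nu,\quad\cD_{\zb}(\cN_z\nu),\qquad\nu\in\Gamma V^\perp.
\end{equation}

Now let $V$ be oriented.  We recall some standard linear algebra.
Identify $\Lambda^2V$ with $\mathfrak{so}(V)$ by
$(a\wedge b)c=(a,c)b-(b,c)a$ and give it the inner product
$(a\wedge b,c\wedge d)=(a,c)(b,d)-(a,d)(b,c)$.  The Hodge star has
eigenvalues $\pm i$ on $\Lambda^2V$, with $\cD$-parallel eigenbundles
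$\Lambda^\pm$.  An isotropic $2$-plane $W\sub V_p$ is an
\emph{$\alpha$-plane} if $\Lambda^2W\sub\Lambda^+$ and a
\emph{$\beta$-plane} if $\Lambda^2W\sub\Lambda^-$.  The two types are
exchanged by complex conjugation and also by a change of orientation.

The complexified fibre $V_p$ is isometric to $\C^2\otimes\C^2$ with
$(a\otimes b,c\otimes d)=\det(a,c)\det(b,d)$.  In this model, the null
vectors are the decomposable ones and the isotropic $2$-planes are the
$\ell\otimes\C^2$ and the $\C^2\otimes\ell$, for $\ell\in\CP^1$.
After swapping the factors if necessary,
$\Lambda^+=\mathfrak{sl}(2,\C)\otimes1$ and the $\alpha$-planes are
the $\ell\otimes\C^2$.  We read off:
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} A non-zero null vector lies in exactly one
  $\alpha$-plane, and this depends smoothly on the vector.
\item\label{A2} An $\alpha$-plane and a $\beta$-plane meet in a line.
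  In particular, $W\cap\overline W$ is a real null line for each
  $\alpha$-plane $W$.
\item\label{A3} Let $0\neq\xi\in\Lambda^+_p$.  If $(\xi,\xi)\neq0$,
  then $\xi$ is invertible on $V_p$.  If $(\xi,\xi)=0$, then
  $W=\im\xi$ is an $\alpha$-plane and $\xi$ spans $\Lambda^2W$.
\end{enumerate}
Call a subspace of $V_p$ \emph{$\alpha$-isotropic} if it is contained
in an $\alpha$-plane.  For subspaces of dimension at most one, this is
the same as being isotropic.

The operator $\cD^{0,1}$ makes $V$ a holomorphic vector bundle
\cite{KM58} on which the inner product is holomorphic.  There are
therefore local holomorphic orthonormal frames and so local
trivialisations $V\cong\C^2\otimes\C^2$ of the above kind in which
$\cD_{\zb}=\partial_{\zb}$.  We call these \emph{spin frames}.  In a
spin frame, a holomorphic bundle of $\alpha$-planes is
$\ell\otimes\C^2$ for a holomorphic map $\ell$ to $\CP^1$.

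Say that a subbundle $W$ of $V$ is \emph{adapted} if it is a
holomorphic bundle of $\alpha$-planes with $\cN_zW=0$.  As $\cN_z$ is
skew and $W^\perp\cap V=W$, the last condition is equivalent to
\begin{equation}\label{eq:adapted}
  \cN_zV^\perp\sub W.
\end{equation}

Let $f:\Sigma\to S^n$ be a conformal immersion and $\sigma$ a real
local frame of $f$.  The \emph{conformal Gauss map} of $f$ is
$V=\Span{\sigma,\sigma_z,\sigma_{\zb},\sigma_{z\zb}}$, which we always
orient so that $f^{0,1}=\Span{\sigma,\sigma_{\zb}}$ consists of
$\alpha$-planes.

\begin{lem}[{\cite[\S1]{Bur19}}]\label{th:f01}
  In this situation, $f^{0,1}$ is adapted.
\end{lem}
\begin{proof}
  We have $\cN_zf^{0,1}=0$ because $\sigma_z,\sigma_{z\zb}\in V$.  In
  a spin frame, write $\sigma=a\otimes b$, so that
  $f^{0,1}=a\otimes\C^2$.  This contains
  $\cD_{\zb}\sigma=a_{\zb}\otimes b+a\otimes b_{\zb}$, so $a_{\zb}$ is
  a multiple of $a$ and $[a]$ is holomorphic.
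\end{proof}

More generally, we say that an oriented congruence $V$ is the
conformal Gauss map of a smooth map $f:\Sigma\to S^n$ if, on some
dense open set, $f$ is a conformal immersion with conformal Gauss map
$V$.  It will turn out that $f$ is then a \emph{branched conformal
  immersion}.  By this we mean that $(\sigma_z,\sigma_z)=0$ and that,
for each $p\in\Sigma$ and $z$ centred at $p$, we have
$\sigma_z\equiv z^bv\bmod f$ near $p$, with $v$ smooth and
$v(p)\notin f_p$.  The integer $b\geq0$ is the \emph{branch order} of
$f$ at $p$.

Given an adapted bundle $W$, let $L=\Lambda^2W\otimes T^{1,0}\Sigma$
and define $\delta\in\Gamma L^*$ by
\begin{equation}\label{eq:delta}
  \delta(w_1\wedge w_2\otimes\partial_z)=(\cD_zw_1,w_2),
  \qquad w_1,w_2\in\Gamma W.
\end{equation}
The right side is skew and tensorial because $W$ is isotropic.  The
next result sharpens \cite[Proposition~2.1]{Bur19}.

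\begin{prop}\label{th:delta}
  Let $W$ be adapted and set $f=W\cap\overline W$.  Then $\delta$ is
  holomorphic.  If $\delta\equiv0$, then $f$ is constant.  Otherwise,
  $f$ is a branched conformal immersion with conformal Gauss map $V$
  and its branch order at each point is the order of vanishing of
  $\delta$.
\end{prop}
\begin{proof}
  For holomorphic $w_1,w_2\in\Gamma W$, equation \eqref{eq:structure}
  and $\cN_zW=0$ give
  \[
    \partial_{\zb}(\cD_zw_1,w_2)=([\cN_z,\cN_{\zb}]w_1,w_2)
    =-(\cN_{\zb}w_1,\cN_zw_2)=0.
  \]
  Thus $\delta$ is holomorphic.

  Let $\sigma,w$ be a local frame of $W$ with $\sigma$ a real frame of
  $f$.  Since $f^\perp/f$ is positive definite, we may take
  $(w,\bar w)=1$.  From $\cN_z\sigma=0$ and the reality of $\sigma$,
  we get $\cN\sigma=0$.  Hence $\sigma_{\zb}=\cD_{\zb}\sigma\in W$, so
  that $\sigma_z\in\overline W$ and
  \[
    \sigma_z\equiv\mu\bar w\bmod f,\qquad
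    \mu=(\sigma_z,w)=\delta(\sigma\wedge w\otimes\partial_z).
  \]
  So $f$ is constant if $\delta\equiv0$.  Otherwise, $\mu$ is locally
  a non-zero holomorphic function times a nowhere vanishing smooth
  one, and $f$ is a branched conformal immersion with the stated
  branch orders.  Where $\mu\neq0$, we have $f^{0,1}=W$, and $V$
  contains $\sigma,\sigma_z,\sigma_{\zb}$ and also $\sigma_{z\zb}$,
  because $\cN_z\sigma_{\zb}=0$.  Thus $V$ is the conformal Gauss map
  of $f$.
\end{proof}

\begin{rem}
  The holomorphicity of $\delta$ has precedents in the quaternionic
  theory of surfaces in $S^4$ \cite{BFLPP} and, for the dual of an
  $S$-Willmore surface, in \cite[Lemma~2.2]{MW06}.
\end{rem}

We can list the congruences for which $f$ is constant.  Suppose that
$V$ contains a constant real null line $f_\infty$ and let $W_\infty$
be the bundle of $\alpha$-planes containing $f_\infty$.  Then
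$\gamma=\overline{W_\infty}/f_\infty$ is a map to the quadric of null
lines in $f_\infty^\perp/f_\infty\cong\C^n$.  We call $V$
\emph{exceptional} if it contains such an $f_\infty$ with $\gamma$
holomorphic.  After stereoprojection from $f_\infty$, an exceptional
congruence is therefore a family of affine planes
\[
  x+\{\operatorname{Re}v\mid v\in\gamma\}\sub\R^n,
\]
with $x:\Sigma\to\R^n$ any smooth map and $\gamma$ any holomorphic map
to the quadric, oriented so that the preimage of $\bar\gamma$ in
$f_\infty^\perp$ is an $\alpha$-plane.  These are, in essence, the
examples given after Theorem~2.3 of \cite{Bur19}.

\begin{lem}\label{th:exceptional}
  $V$ is exceptional if and only if it has an adapted bundle $W$ with
  $W\cap\overline W$ constant.
\end{lem}
\begin{proof}
  With $f_\infty$ as above, we must show that $W_\infty$ is adapted
  exactly when $\gamma$ is holomorphic.  Let $\sigma,w$ frame
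  $W_\infty$ locally, with $\sigma\in f_\infty$ constant.  Then
  $\cD\sigma=\cN\sigma=0$, so $\cD w$ is orthogonal to both $\sigma$
  and $w$.  Thus $W_\infty$ is $\cD$-parallel and, in particular,
  holomorphic.  Moreover, $w_z=\cD_zw+\cN_zw$ lies in $W_\infty$ if
  and only if $\cN_zw=0$.  Finally, $w_z\in W_\infty$ says that
  $\gamma$ is holomorphic.
\end{proof}

A constant congruence is exceptional.  Its adapted bundles are just
the holomorphic maps $\Sigma\to\CP^1$, so the inverse problem is
trivial for it.  For all other congruences, we have:

\begin{prop}\label{th:unique}
  Let $V$ be a non-constant oriented sphere congruence.
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item $V$ has at most one adapted bundle.  If it has one, then $U$
    is $\alpha$-isotropic at every point.
  \item $V$ has an adapted bundle if and only if it is exceptional or
    is the conformal Gauss map of a smooth map $f$.  These cases
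    correspond to $\delta\equiv0$ and $\delta\not\equiv0$ respectively
    and so exclude each other.  In the second, $f$ is unique and is a
    branched conformal immersion.
  \item If $V$ is a conformal Gauss map for both of its orientations,
    then $\tau=0$.
  \end{enumerate}
\end{prop}
\begin{proof}
  (a) By \eqref{eq:adapted} and \ref{A1}, two adapted bundles agree on
  the non-empty open set where $\cN\neq0$.  Being holomorphic, they
  agree everywhere.  An adapted bundle contains the sections
  \eqref{eq:U} and so contains $U$.

  (b) Let $V$ be the conformal Gauss map of $f$.  By continuity,
  $f\sub V$ everywhere, so \ref{A1} gives a smooth bundle $W$ of
  $\alpha$-planes with $W\cap\overline W=f$.  It is adapted on a dense
  open set by Lemma~\ref{th:f01}, and so everywhere.  The rest follows
  from (a), Proposition~\ref{th:delta} and Lemma~\ref{th:exceptional}.

  (c) Let $f,\hat f$ be the two maps and $W$ the adapted bundle
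  belonging to $f$.  The space $\tau V^\perp$ is real and lies in $W$,
  so it lies in $f$.  Likewise it lies in $\hat f$.  If $\tau\neq0$
  somewhere, then $f=\hat f$ on an open set.  This is absurd, as they
  induce opposite orientations of $V$.
\end{proof}

For Willmore immersions, the uniqueness in (b) is due to Ejiri and Ma
\cite{Eji88,Ma05}, see \cite[Theorem~2.12]{DW21}.  Part (c) is also
known for immersions \cite{Ma05}.

\section{Reconstruction of $f$ from the jets of $V$}
\label{sec:jets}

We now ask whether $\alpha$-isotropy of $U$ produces an adapted
bundle.  Where $\cN\neq0$, there is only one candidate, by
\eqref{eq:adapted} and \ref{A1}.  The following lemma carries it
across the zeros of $\cN$.  For real-analytic functions, compare
\cite[Lemma~7.5]{Mer04}.

\begin{lem}\label{th:removable}
  Let $\psi$ be a smooth $\C^2$-valued function near $0\in\C$ with
  $\psi\wedge\psi_{\zb}=0$.  If $\psi$ does not vanish to infinite
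  order at $0$, there is a holomorphic map $\ell$ from a neighbourhood
  of $0$ to $\CP^1$ such that $\psi\in\ell$ on that neighbourhood.
\end{lem}
\begin{proof}
  Some derivative of $\psi$ is non-zero near $0$, so we may assume
  that the set where $\psi\neq0$ is dense.  Put
  $\psi_j=\partial_{\zb}^j\psi$, for $j\geq0$.  Where $\psi\neq0$, we
  have $\psi_1=\lambda\psi$ with $\lambda$ smooth and so, by
  induction, each $\psi_j$ is a smooth multiple of $\psi$.  By
  density,
  \begin{equation}\label{eq:wedge}
    \psi_i\wedge\psi_j=0\quad\text{everywhere, for all $i,j\geq0$.}
  \end{equation}

  Choose $j$ so that the order of vanishing $r$ of $\psi_j$ at $0$ is
  as small as possible.  Then $r$ is finite.  Let $P\neq0$ be the
  homogeneous term of degree $r$ in the Taylor series of $\psi_j$.  If
  $P_{\zb}$ were non-zero, $\psi_{j+1}$ would have order $r-1$.  Hence
  $P_{\zb}=0$, that is,
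  \[
    \psi_j=cz^r+O(|z|^{r+1}),\qquad 0\neq c\in\C^2.
  \]
  It follows that $\psi_j$ has no zeros on a punctured disc about $0$
  and that $\ell:=[\psi_j]$ tends to $[c]$ as $z\to0$.  On the
  punctured disc, $\ell$ is holomorphic since
  $\psi_j\wedge\psi_{j+1}=0$.  By Riemann's removable singularity
  theorem, it extends holomorphically over $0$.  Finally,
  $\psi\in\ell$ on the punctured disc by \eqref{eq:wedge}, and at $0$
  by continuity.
\end{proof}

Next, we locate the zeros of $\delta$ using $V$ alone.  For
$p\in\Sigma$ and $j\geq0$, let $U^j_p\sub V_p$ be the span of the
values at $p$ of all
\[
  \cD_{X_1}\cdots\cD_{X_i}(\cN_z\nu),\qquad0\leq i\leq j,
\]
where $\nu$ is a local section of $V^\perp$ and $X_1,\dots,X_i$ are
local vector fields.  These spaces increase with $j$, and $U^j_p$
depends only on the $(j+1)$-jet of $V$ at $p$.  Define
\begin{equation}\label{eq:m}
  m(p)=\#\{j\geq0\mid\text{$U^j_p$ is non-zero and
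    $\alpha$-isotropic}\}\in\{0,1,2,\dots,\infty\}.
\end{equation}

\begin{lem}\label{th:order}
  Let $W$ be adapted and let $p$ be a point that is not flat.  If
  $\delta$ vanishes to order $b\in\{0,1,\dots,\infty\}$ at $p$, then
  $m(p)=b+1$.
\end{lem}
\begin{proof}
  Let $k<\infty$ be the order of vanishing of $\cN$ at $p$, so that
  $U^j_p\neq0$ exactly when $j\geq k$.  We claim that
  \begin{equation}\label{eq:claim}
    U^j_p\sub W_p\quad\text{if and only if}\quad j\leq k+b.
  \end{equation}
  Given this, $W_p$ is the only $\alpha$-plane containing $U^k_p$, by
  \ref{A1}.  The indices counted in \eqref{eq:m} are then those with
  $k\leq j\leq k+b$, and the lemma follows.

  Near $p$, write $V=W\oplus W'$, with projections $\pi,\pi'$, and
  centre $z$ at $p$.  Then $A=\pi'\circ\cD\circ\pi$ is a $1$-form with
  values in $\operatorname{End}V$ and $\nabla=\cD-A$ is a connection
  on $V$ that preserves $W$.  We have $A_{\zb}=0$ and
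  \[
    (A_zw_1,w_2)=\delta(w_1\wedge w_2\otimes\partial_z),
    \qquad w_1,w_2\in W,
  \]
  while the inner product identifies $W'$ with $W^*$.  If $b=\infty$,
  then $\delta\equiv0$, so $A=0$ and \eqref{eq:claim} is clear.
  Otherwise, $A_z=z^bB$, where $B$ is smooth and $B_p$ maps $W_p$
  isomorphically onto $W'_p$.

  Each $s=\cN_z\nu$ is a section of $W$ that vanishes to order at
  least $k$ at $p$.  Expand $\cD_{X_1}\cdots\cD_{X_i}s$ using
  $\cD=\nabla+A$.  The term with no factor $A$ lies in $W$.  A term
  with $r\geq1$ factors $A$ vanishes at $p$ to order at least
  \begin{equation}\label{eq:count}
    k+rb-(i-r)=k+r(b+1)-i.
  \end{equation}
  For $i\leq k+b$ this is positive, so $U^{k+b}_p\sub W_p$.

  It remains to show that $U_p^{k+b+1}\not\sub W_p$.  Choose $\nu$ and
  $\zeta\in\C\setminus\{0\}$ so that $s$ vanishes to order exactly $k$
  along the line $z=t\zeta$, $t\in\R$.  Put
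  $X=\zeta\partial_z+\bar\zeta\partial_{\zb}$.  In a $\nabla$-parallel
  frame along this line, $\nabla_X=\dd/\dd t$ and
  \[
    s=t^ks_0+O(t^{k+1}),\qquad A_X=\zeta^{b+1}t^bB_p+O(t^{b+1}),
  \]
  with $0\neq s_0\in W_p$.  In the expansion of $\cD_X^{k+b+1}s$, the
  terms with $r\geq2$ vanish at $p$, by \eqref{eq:count}.  Those with
  $r=1$ are $\nabla_X^{k+b-h}(A_X\nabla_X^hs)$, for $0\leq h\leq k+b$,
  and they vanish at $p$ when $h>k$.  Therefore
  \[
    \pi'(\cD_X^{k+b+1}s)(p)
    =\Bigl(\sum_{h=0}^k\frac{k!\,(k+b-h)!}{(k-h)!}\Bigr)
    \zeta^{b+1}B_ps_0\neq0,
  \]
  which proves \eqref{eq:claim}.
\end{proof}

Our main result follows.

\begin{thm}\label{th:main}
  Let $V$ be a smooth oriented sphere congruence on $\Sigma$ with no
  flat points.
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item $V$ is the conformal Gauss map of a branched conformal
    immersion $f:\Sigma\to S^n$ if and only if $U$ is everywhere
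    $\alpha$-isotropic and $m$ is finite at some point.  In this case,
    $f$ is unique and its branch order at each $p\in\Sigma$ is
    $m(p)-1$.
  \item $V$ is the conformal Gauss map of a conformal immersion
    $f:\Sigma\to S^n$ if and only if $U$ is everywhere
    $\alpha$-isotropic and $m\equiv1$.
  \item $V$ is exceptional if and only if $U$ is everywhere
    $\alpha$-isotropic and $m$ is infinite at some point.  In this
    case, $m\equiv\infty$.
  \end{enumerate}
\end{thm}
\begin{proof}
  Suppose that $U$ is everywhere $\alpha$-isotropic.  We construct an
  adapted bundle.  Near $p\in\Sigma$, take a spin frame of $V$ and a
  frame $\nu_1,\dots,\nu_{n-2}$ of $V^\perp$.  With $e_1,e_2$ the
  standard basis of $\C^2$, write
  \[
    \cN_z\nu_a=\psi^{a1}\otimes e_1+\psi^{a2}\otimes e_2,
    \qquad\text{so that}\qquad
    \cD_{\zb}(\cN_z\nu_a)
    =\psi^{a1}_{\zb}\otimes e_1+\psi^{a2}_{\zb}\otimes e_2.
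  \]
  These sections lie in $U$, by \eqref{eq:U}.  So, at each point, all
  the $\psi^{ai}$ and $\psi^{ai}_{\zb}$ lie on a common line in
  $\C^2$.

  Since $p$ is not flat, one of the $\psi^{ai}$, call it $\psi$,
  vanishes to finite order at $p$.  Lemma~\ref{th:removable} provides
  a holomorphic $\ell$ near $p$ with $\psi\in\ell$.  Every $\psi^{ai}$
  lies in $\ell$ where $\psi\neq0$.  That set is dense in a
  neighbourhood of $p$, so they all lie in $\ell$ throughout this
  neighbourhood.  Thus $\ell\otimes\C^2$ satisfies \eqref{eq:adapted}
  and is adapted near $p$.  By \ref{A1}, two such local bundles agree
  wherever both are defined and $\cN\neq0$.  As there are no flat
  points, $\cN\neq0$ on a dense set, so the local bundles patch to
  give an adapted bundle on $\Sigma$.

  Together with Proposition~\ref{th:unique}, this shows that $U$ is
  everywhere $\alpha$-isotropic if and only if $V$ is either
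  exceptional, with $\delta\equiv0$, or the conformal Gauss map of a
  unique branched conformal immersion, with $\delta\not\equiv0$.  By
  Lemma~\ref{th:order} and Proposition~\ref{th:delta}, $m\equiv\infty$
  in the first case and $m-1$ is the branch order in the second.  All
  three assertions follow.
\end{proof}

For real-analytic $V$, the orientation condition looks after itself.
This case includes the harmonic maps treated in \cite{DW21} and
\cite[Corollary~2.4]{Bur19}.

\begin{cor}\label{th:analytic}
  Let $V$ be a non-constant real-analytic sphere congruence, with no
  orientation given, such that $U$ is everywhere isotropic.
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item If $\dim U_p=2$ for some $p$, then $V$ is orientable and $U$
    is everywhere $\alpha$-isotropic for exactly one orientation.
  \item If $\dim U_p\leq1$ for all $p$ and $V$ is orientable, then $U$
    is everywhere $\alpha$-isotropic for both orientations.
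  \end{enumerate}
  With any of these orientations, $V$ is either exceptional or the
  conformal Gauss map of a unique branched conformal immersion of
  $\Sigma$.  In particular, if the spheres of $V$ have no common
  point, there is exactly one such surface in case \textup{(a)} and
  there are exactly two, a dual pair of Willmore surfaces, in case
  \textup{(b)}.
\end{cor}
\begin{proof}
  For (a), pull $V$ back to the double cover of $\Sigma$ formed by the
  orientations of its fibres, where it is tautologically oriented.
  Let $\tilde p$ be the point over $p$ at which $U_p$ is an
  $\alpha$-plane.  Near $\tilde p$, $U$ is a continuous family of
  isotropic $2$-planes, so $\Lambda^2U\sub\Lambda^+$ there.  Locally,
  this inclusion is the vanishing of finitely many real-analytic
  functions.  It therefore holds, and $U$ is $\alpha$-isotropic, on
  the whole component containing $\tilde p$.  That component cannot
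  contain the other point over $p$, so it projects bijectively onto
  $\Sigma$ and is the required orientation.

  Part (b) is immediate from \ref{A1}.  A non-constant real-analytic
  congruence has no flat points, so the rest follows from
  Theorem~\ref{th:main} and Proposition~\ref{th:unique}(c).
\end{proof}

\begin{rems}\leavevmode
  \begin{enumerate}[label=\arabic*.,leftmargin=*]
  \item The hypotheses of \cite[Theorem~2.3]{Bur19} are that $U$ is
    isotropic and that there is no point where
    $\cN_zV^\perp=\cN_{\zb}V^\perp\neq0$.  The surfaces found there
    for non-constant $V$ are recovered by applying
    Theorem~\ref{th:main} locally.  Indeed, no point with $U_p\neq0$
    is flat, and $U$ is $\alpha$-isotropic for one local orientation
    where it has rank $2$ and for both where it has rank $1$.

    The second of those hypotheses excludes many conformal Gauss maps.
    Write $\R^{4,1}=\R^3\oplus\Span{v_0,v_\infty}$, with
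    $v_0,v_\infty$ null and $(v_0,v_\infty)=-1$.  A surface $F$ in
    $\R^3$, with unit normal $N$ and mean curvature $H$, has lift
    $\sigma=v_0+F+\frac12|F|^2v_\infty$ and $V^\perp$ is spanned by
    the unit vector
    \begin{equation}\label{eq:Y}
      Y=N+(N,F)v_\infty+H\sigma.
    \end{equation}
    At an umbilic, $\dd Y=\sigma\,\dd H$, so the hypothesis fails at
    every umbilic where $\dd H\neq0$.

  \item \emph{The orientation conditions are needed.}  The Clifford
    torus $x=(e^{is},e^{it})/\sqrt2$ in $S^3\sub\C^2$ has $V^\perp$
    spanned by $(e^{is},-e^{it})\in\C^2\sub\R^{4,1}$.  This changes
    sign under $(s,t)\mapsto(s+\pi,t+\pi)$, so $V$ descends to a
    real-analytic congruence on the quotient torus which has $U$
    isotropic but is not orientable.  It is therefore not a conformal
    Gauss map.

    For smooth $V$, even orientability and isotropy of $U$ together
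    are not enough.  The surfaces $x$ and $-x$ have the same spheres
    and so, by uniqueness, induce opposite orientations.  Take
    disjoint closed discs $D_1,D_2$ in the torus.  Perturb $x$
    slightly in the interior of $D_1$, and $-x$ in that of $D_2$, to
    get immersions $x_1,x_2$ which are not Willmore.  Take the
    conformal structure and the spheres from $x_1$ off $D_2$ and from
    $x_2$ off $D_1$.  The resulting congruence is orientable, $\cN$
    has no zeros and $U$ is isotropic.  Each of its orientations is
    induced by one of the $x_i$, so that it is not exceptional, and is
    opposite to that induced by the other.  Were it a conformal Gauss
    map, that other surface would be Willmore, by
    Proposition~\ref{th:unique}(c).

  \item \emph{One flat point is enough to spoil
      Theorem~\ref{th:main}.}  Consider the immersion
    \[
      F(s,t)=(e^s\cos t,e^s\sin t,u),\qquad u=e^{-s^2-t^2},
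    \]
    of $\R^2$ in $\R^3$.  Call a function \emph{negligible} if it and
    all its derivatives decay faster than any exponential of
    $|s|+|t|$.  Such a function extends smoothly to
    $S^2=\R^2\cup\{\infty\}$, with a zero of infinite order at
    $\infty$.  The metric of $F$ is conformal to
    $\dd s^2+\dd t^2+e^{-2s}\dd u^2$, whose last term has negligible
    coefficients, so its conformal structure extends smoothly to
    $S^2$.  Moreover, $u$ is negligible, while $e^{-s}$, $\sigma$ and
    their derivatives grow at most exponentially.  Hence, for the
    upward normal, $N-(0,0,1)$, $(N,F)$ and $H\sigma$ are negligible.
    By \eqref{eq:Y}, the conformal Gauss map $V$ of $F$ extends
    smoothly to $S^2$ and is flat at $\infty$.  It is real-analytic in
    $(s,t)$ and non-constant, so there is no other flat point.

    Now $U$ is everywhere $\alpha$-isotropic and $m=1$ on $\R^2$.
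    However, $F$ has no limit in $S^3$ at $\infty$.  By
    Proposition~\ref{th:unique}(b), $V$ is not a conformal Gauss map
    on any neighbourhood of $\infty$.

  \item \emph{No local criterion covers all smooth $V$.}  Let
    $u\not\equiv0$ be smooth with compact support in the square
    $Q=(-\frac12,\frac12)^2$ and let $F(s,t)=(s,t,u)$.  Near
    $\partial Q$, the conformal structure of $F$ is standard and its
    conformal Gauss map is constant.  So both extend from $Q$ smoothly
    and $\Z^2$-periodically to $\R^2$.  Near every point, the
    resulting oriented congruence is the conformal Gauss map of a
    conformal immersion.  Globally, it is not the conformal Gauss map
    of any $f$: by Proposition~\ref{th:unique}(b), $f$ would be
    periodic and equal to $F$ on $Q$, and so discontinuous.
  \end{enumerate}
\end{rems}

\section{Reconstruction of $f$ in the presence of flat points}
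\label{sec:linear}

Let $V$ now be any non-constant smooth oriented sphere congruence.  In
view of the last remark, a criterion that applies to all such $V$ must
be global.  We get one by linearising the search for an adapted
bundle.  Consider the linear system
\begin{equation}\label{eq:linear}
  \cD^{0,1}\xi=0,\qquad\cN^{1,0}\circ\xi=0
\end{equation}
for a section $\xi=\xi_0\otimes\partial_z$ of
$\Lambda^+\otimes T^{1,0}\Sigma$.  A \emph{meromorphic solution} is a
meromorphic section of this bundle that satisfies the second equation
off its poles.  For such $\xi$, we put
\[
  q(\xi)=(\cD_z\xi_0,\cD_z\xi_0).
\]

\begin{lem}\label{th:solutions}
  If \eqref{eq:linear} has a non-zero meromorphic solution, then $V$
  has an adapted bundle.  If $V$ has an adapted bundle $W$, then the
  meromorphic solutions are exactly the meromorphic sections of
  $L=\Lambda^2W\otimes T^{1,0}\Sigma$ and they satisfy
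  \begin{equation}\label{eq:q}
    q(\xi)=-2\delta(\xi)^2.
  \end{equation}
  In particular, $q(\xi)$ is a meromorphic function, independent of
  the choice of $z$.
\end{lem}
\begin{proof}
  Let $\xi$ be a non-zero meromorphic solution.  Where $\cN\neq0$, the
  equation $\cN_z\xi_0=0$ prevents $\xi_0$ from being invertible on
  $V$, so $(\xi,\xi)=0$ there, by \ref{A3}.  As $(\xi,\xi)$ is
  meromorphic, it vanishes identically.  After filling in zeros and
  poles, $\xi_0$ therefore spans a holomorphic null line subbundle of
  $\Lambda^+$.  By \ref{A3}, this is $\Lambda^2W$ for a holomorphic
  bundle $W$ of $\alpha$-planes, and $W=\im\xi_0$ off a discrete set.
  Thus $\cN_zW=0$ and $W$ is adapted.  Adapted bundles are unique, so
  every meromorphic solution is a section of the same $L$.  The
  converse inclusion is clear.

  It suffices to check \eqref{eq:q} away from zeros and poles, where
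  $\xi_0=w_1\wedge w_2$ for a local frame of $W$.  Put
  $w_i'=\cD_zw_i$, so that $(w_i',w_i)=0$ and
  $(w_1',w_2)=-(w_1,w_2')=\delta(\xi)$.  Then the two summands of
  $\cD_z\xi_0=w_1'\wedge w_2+w_1\wedge w_2'$ are orthogonal and each
  has inner product $-\delta(\xi)^2$ with itself.
\end{proof}

\begin{thm}\label{th:linear}
  Let $V$ be a non-constant smooth oriented sphere congruence on
  $\Sigma$.
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item $V$ is the conformal Gauss map of a branched conformal
    immersion $f:\Sigma\to S^n$ if and only if \eqref{eq:linear} has a
    meromorphic solution $\xi$ with $q(\xi)\not\equiv0$.  In this
    case, $f=\im(\xi_0\bar\xi_0)$ off the zeros and poles of $\xi$,
    and the branch divisor of $f$ is
    $\frac12\operatorname{div}q(\xi)-\operatorname{div}\xi$.
  \item $V$ is the conformal Gauss map of a conformal immersion of
    $\Sigma$ if and only if \eqref{eq:linear} has a holomorphic
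    solution with $q(\xi)$ nowhere zero.
  \item Suppose that $\Sigma$ is compact and $V$ is not exceptional.
    Then $V$ is the conformal Gauss map of a conformal immersion of
    $\Sigma$ if and only if the linear map
    $\xi\mapsto\cN^{1,0}\circ\xi$ has non-zero kernel on the
    finite-dimensional space $H^0(\Lambda^+\otimes T^{1,0}\Sigma)$.
    The kernel is then spanned by a single nowhere vanishing section.
  \end{enumerate}
\end{thm}
\begin{proof}
  Suppose that $V$ is the conformal Gauss map of a branched conformal
  immersion $f$.  By Proposition~\ref{th:unique}, there is an adapted
  bundle with $\delta\not\equiv0$.  The equation $\delta(\xi_f)=1$
  defines a meromorphic section of $L$, namely
  \begin{equation}\label{eq:xif}
    \xi_f=\frac{\sigma\wedge\sigma_{\zb}}{(\sigma_z,\sigma_{\zb})}
    \otimes\partial_z.
  \end{equation}
  It has no zeros and its poles are the branch points of $f$.  By
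  Lemma~\ref{th:solutions}, it solves \eqref{eq:linear} and
  $q(\xi_f)=-2$.  This proves necessity in all three parts.

  Conversely, let $\xi$ be a non-zero meromorphic solution, $W$ the
  adapted bundle given by Lemma~\ref{th:solutions} and
  $f=W\cap\overline W$.  If $q(\xi)\not\equiv0$, then
  $\delta\not\equiv0$ and
  $\operatorname{div}\delta
  =\frac12\operatorname{div}q(\xi)-\operatorname{div}\xi$, by
  \eqref{eq:q}.  Proposition~\ref{th:delta} shows that $f$ is a
  branched conformal immersion with this branch divisor and with
  conformal Gauss map $V$.  Off the zeros and poles of $\xi$, write
  $\xi_0=\sigma\wedge w$ with $\sigma$ a real frame of $f$.  Then
  $\xi_0\sigma=0$ and $\xi_0\bar w=-(w,\bar w)\sigma\neq0$, so
  $\im(\xi_0\bar\xi_0)=\xi_0\overline W=f$.  This proves (a).  If
  $\xi$ is holomorphic and $q(\xi)$ has no zeros, then neither has
  $\delta$, which proves (b).

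  In the setting of (c), $\delta\not\equiv0$ because $V$ is not
  exceptional.  For a non-zero holomorphic solution $\xi$, the
  function $\delta(\xi)$ is then holomorphic and not identically zero
  on the compact surface $\Sigma$, so it is a non-zero constant.
  Hence $\delta$ has no zeros, $f$ is an immersion and $\xi$ is a
  constant multiple of $\xi_f$.
\end{proof}

Part (c) settles the compact case, since a non-constant exceptional
congruence is never a conformal Gauss map.  It assumes nothing about
$U$ and, apart from excluding exceptional $V$, involves no open
condition.  It therefore passes to limits:

\begin{cor}\label{th:limits}
  Let $\Sigma$ be compact and let $f_k:\Sigma\to S^n$ be conformal
  immersions whose oriented conformal Gauss maps $V_k$ converge in
  $C^\infty$ to a congruence $V$ that is not exceptional.  Then the
  $f_k$ converge in $C^\infty$ to a conformal immersion with conformal
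  Gauss map $V$.
\end{cor}
\begin{proof}
  Since $V$ is not exceptional, it is not constant.  Nor, then, is
  $V_k$ for large $k$.  View the $\xi_{f_k}$ as sections of the fixed
  holomorphic bundle $\Lambda^2\C^{n+2}\otimes T^{1,0}\Sigma$.  Fix
  Hermitian metrics and let $\eta_k$ be a constant multiple of
  $\xi_{f_k}$ with unit $L^2$-norm.  The first equation of
  \eqref{eq:linear} reads $\bar\partial\eta_k=[\cN_k^{0,1},\eta_k]$.
  By induction on $s$, the elliptic estimates
  \[
    \|\eta\|_{H^{s+1}}\leq
    C_s\bigl(\|\bar\partial\eta\|_{H^s}+\|\eta\|_{L^2}\bigr)
  \]
  bound the $\eta_k$ in every Sobolev norm.  So each subsequence has a
  further subsequence converging in $C^\infty$ to a non-zero
  holomorphic solution $\eta$ of \eqref{eq:linear} for $V$.

  By Theorem~\ref{th:linear}(c), $V$ is the conformal Gauss map of a
  conformal immersion $f$ and $\eta$ has no zeros.  Thus
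  $\eta\bar\eta$ has rank one everywhere and, along our subsequence,
  $f_k=\im(\eta_k\bar\eta_k)$ converges smoothly to
  $\im(\eta\bar\eta)=f$.  As $V$ determines $f$, the whole sequence
  converges.
\end{proof}

\begin{rems}\leavevmode
  \begin{enumerate}[label=\arabic*.,leftmargin=*]
  \item Exceptional limits must be excluded from
    Corollary~\ref{th:limits}.  Let $x$ be a non-planar complete
    minimal surface in $\R^3$ with embedded planar ends, which
    compactifies to a conformal immersion $\Sigma\to S^3$
    \cite{Bry84}.  Its conformal Gauss map is its family of affine
    tangent planes, extended smoothly over the ends.  The conformal
    Gauss maps of the $x/k$ converge smoothly to the parallel planes
    through the origin.  However, $x/k$ tends to $0$ off the ends and
    equals $\infty$ at them.

  \item Let $\Sigma$ be compact of genus at least two and let $V$ be
    the conformal Gauss map of a conformal immersion $f$.  Then the
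    first equation of \eqref{eq:linear} already determines $f$.
    Indeed, for $\eta\in H^0(\Lambda^+\otimes T^{1,0}\Sigma)$, both
    $(\eta,\eta)$ and $(\eta,\xi_f)$ are holomorphic sections of
    $(T^{1,0}\Sigma)^2$ and so vanish.  Isotropic subspaces of
    $\Lambda^+_p$ have dimension at most one, so $\eta$ is a constant
    multiple of $\xi_f$.  This argument parallels the rigidity of the
    maximally unstable bundles attached to projective structures
    \cite{Gun67}.  The section \eqref{eq:xif} itself comes from the
    usual identification of $T^*\Sigma$ with a bundle of nilpotent
    elements of $\mathfrak{so}(V)$, for which see \cite{BC10}.
  \end{enumerate}
\end{rems}

\end{document}
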